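# Exact threshold for amplitude death and resurgence of oscillation in mobile networks of any size and speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplitude death of oscillators carried by random walkers has been observed in simulations, and its analysis has relied on the approximation of infinitely rapid motion. We remove this approximation for the three-dimensional model of Majhi and Ghosh. Let $K$ be the interaction strength times the mean number of visible agents, and let $\gamma$ be the feedback parameter. For Landau-Stuart oscillators with $\gamma K>1$, we prove that every solution dies, however slowly the agents move, once the frequency exceeds $e^{C\tau}$. Here $\tau$ is the time between moves, and $C$ depends neither on the number of agents nor on the size of the region. The exponential dependence on $\tau$ cannot be improved. For $\gamma K<1$, almost every solution keeps oscillating at every speed and frequency. We also prove global death at fixed frequency under rapid motion, and show that any $\gamma<1$ leaves the mobile Lorenz network without a stable steady state.

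## Introduction

Coupled oscillators can stabilize a steady state that is unstable for each of them alone. This is amplitude death [1,2]. Identical units can reach it by interacting through conjugate variables [3], and a feedback factor in the coupling can bring their oscillation back [4].

In groups of animals, robots or vehicles, links form and break as the units move [5]. The usual analytical tool for such networks replaces the changing graph by its time average [6–8]. This is justified for fast switching, and it can fail at finite speed [9].

Shen, Chen and Hou [10] found mobility-induced death in metapopulations. Majhi and Ghosh [11] showed numerically that conjugate-coupled random walkers in three dimensions die when the interaction strength, vision range and speed are large enough, and that feedback shrinks the death region. Iwamoto et al. [12] studied amplitude suppression under slow switching of delayed links. Most recently, Nag Chowdhury and Kundu [13] derived a death threshold for mixed populations of active and inactive walkers, by linearizing a rapid-mobility mean-field approximation. To our knowledge, no threshold has been proved for mobile oscillators at arbitrary speed, or uniformly in their number.

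In this article we prove such a threshold for the model of [11]. It concerns the full nonlinear network and all initial states. The difficulty is that a slowly moving agent may be alone for a long time, regain its amplitude and pass it on, and a large network always contains such agents. We show that rapid rotation makes each transfer of amplitude inefficient, and then control all chains of transfers at once.

The closest mathematical result is the continuity, at zero diffusion, of the Lyapunov exponent of the parabolic Anderson model [14,15]. There, a linear equation is driven by an autonomous random field. Here the equation is nonlinear, and the amplitude is carried by the same walkers that generate the field. We borrow the fractional moment method [16], the expansion behind Khas'minskii's lemma [17] and Herman's subharmonicity argument [18]. The need for an exponentially large frequency is related to Daido's logarithmic coupling sensitivity [19].

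The next two sections specify the motion and the network equations. We then treat Landau-Stuart oscillators, first their death and then their resurgence, and afterwards Lorenz oscillators. The last section summarizes the results and their limits.

## Movement algorithm

We place $N\ge2$ walkers on the periodic mesh $\mathbb T=(\mathbb Z/L\mathbb Z)^3$. The step length $v$ and the vision range $r$ are positive integers, with $L\ge4r$. Step $n$ occupies the time interval $[n\tau,(n+1)\tau)$, so the physical speed is $v/\tau$. Distances are taken in the maximum norm, and $B_R=\{-R,\dots,R\}^3$. We use the following form of the rules in [11].

(a) In step $n$, walker $i$ is at $\xi_i(n)$ and has a heading $u_i(n)$. Headings are independent and uniform on $\mathcal E=\{\pm e_1,\pm e_2,\pm e_3\}$.

(b) At the end of the step it moves to $\xi_i(n+1)=\xi_i(n)+v\,u_i(n)$.

(c) During the step it sees the cube $\xi_i(n)+W_{u_i(n)}$. The cube $W_u\subset B_r$ has $r^3$ sites, its coordinate along $u$ runs from $1$ to $r$, and $W_{-u}=-W_u$.

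We set $a_{ij}=1$ if $i$ sees $j$, and $a_{ij}=0$ otherwise. Write $A=(a_{ij})$, $d_i=\sum_j a_{ij}$, $D=\operatorname{diag}(d_i)$, and

$$p=r^3/L^3,\qquad \bar d=(N-1)p .$$

On a mesh, some step lengths prevent certain pairs from ever meeting. Except in Remark 1, we therefore assume that

$$g:=\gcd(2v,L)\ \text{ divides } r. \tag{1}$$

For the values $L=300$ and $r=50$ of [11], this holds for every $v$ prime to $6$.

The configuration $(\xi_1,\dots,\xi_N)$ is a random walk on the finite group $\mathbb T^N$. Its communicating classes are cosets of a subgroup. This subgroup contains $(g\mathbb T)^N$, since reversing one heading changes a move by $2vu$. The uniform law on a class is stationary and ergodic, and $\mathbb E$ denotes expectation under this initial law. Almost sure statements then hold for every initial placement.

This initial law is a mixture of laws under which the walkers are independent and each is uniform on a coset of $g\mathbb T$. Under each of these, (1) gives, for all $n$, $y$ and $u$,

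$$\mathbb P(\xi_j(n)=y)\le p,\qquad \mathbb P(\xi_j(n)\in y+W_u)=p. \tag{2}$$

Hence every $a_{ij}$ with $i\ne j$ has time average $p$.

Every walker is also *isolated*, meaning that it sees nobody, in infinitely many steps. Indeed, each class contains a configuration in which the other walkers lie in $[0,g)^3$ and this walker has first coordinate in $[g,2g)$. With heading $e_1$ it is then isolated.

Finally, one walker performs a simple random walk on a torus of side $L'=L/\gcd(v,L)\ge L/r$. Let $P_n$ be its largest $n$-step transition probability. Fourier inversion bounds $P_n$ by the average of $|\frac13\sum_c\cos\varphi_c|^n$ over the dual torus. This gives the standard estimate $P_n\le C_0[(1+n)^{-3/2}+L'^{-3}]$, with $C_0$ absolute. Therefore

$$\sum_{n=0}^{L^3}P_n\le G:=C_0(3+2r^3), \tag{3}$$

uniformly in $L$ and $v$. This is where three dimensions matter.

## Mathematical form of the network

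The network of [11] is

$$\dot X_i=F(X_i)-k\gamma\, d_i(t)E_1X_i+k\sum_j a_{ij}(t)E_2X_j, \tag{4}$$

with $k>0$ and $0\le\gamma\le1$. The matrix $E_1$ keeps the first two components, $E_2$ interchanges them, and both annihilate the others. We put

$$K=k\bar d=k(N-1)r^3/L^3 .$$

For Landau-Stuart oscillators of frequency $\omega>0$, the variables $z_i=x_i+\mathrm i y_i$ satisfy

$$\dot z_i=(1+\mathrm i\omega-|z_i|^2-\gamma kd_i)z_i+\mathrm ik\sum_ja_{ij}\bar z_j . \tag{5}$$

Let $\|z\|=\max_i|z_i|$. Its upper derivative is at most $(1+kN-\|z\|^2)\|z\|$. Thus each polydisc $\|z\|\le R$ with $R^2>1+kN$ is forward invariant and absorbs all solutions.

To measure global death, we use the largest gain over $S$ steps and its growth rate,

$$\Psi_S=\sup_{z(0)\ne0}\frac{\|z(S\tau)\|}{\|z(0)\|},\qquad \Lambda=\lim_{S\to\infty}\frac{\log\Psi_S}{S\tau}.$$

The gain is submultiplicative. By Kingman's subadditive ergodic theorem [20], $\Lambda$ exists almost surely and equals $\inf_S\mathbb E\log\Psi_S/(S\tau)$. If $\Lambda<0$, all solutions tend to the origin exponentially, which we call *global death*.

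Let $\lambda$ be the top Lyapunov exponent of (5) linearized at the origin. The trace of this $2N$-dimensional real system has time average $2N(1-\gamma K)$. Liouville's formula and Jensen's inequality therefore give, for all $S\ge1$ and $\theta>0$,

$$1-\gamma K\le\lambda\le\Lambda\le\frac{\mathbb E\log\Psi_S}{S\tau}\le\frac{\log\mathbb E\Psi_S^\theta}{\theta S\tau}. \tag{6}$$

## Results

### Amplitude death at any size and speed

**Theorem 1.** *Fix $r$, $k$ and positive numbers $d_*$, $\tau_0$, $\delta$. There is a constant $C$, depending only on these, with the following property. For all $N$, $L$, $v$ satisfying (1) and $\bar d\le d_*$, all $\gamma\in[0,1]$, all $\tau\ge\tau_0$ and all $\omega\ge e^{C\tau}$, almost surely*

$$1-\gamma K\le\lambda\le\Lambda\le1-\gamma K+\delta .$$

*In particular, global death occurs whenever $\gamma K>1+\delta$.*

The number $\tau_0$ is arbitrary, so every positive speed is covered. In contrast, a motionless agent with nobody within distance $r$ oscillates forever, whatever $k$ and $\omega$ are.

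*Proof.* By (6), only the upper bound remains. Put $\varepsilon=2/(\omega\tau)$. For large $C$ we have $\varepsilon\le e^{-C\tau/2}<1$.

**Step 1: the gain in one step.** Measure time from the beginning of a step, and put $w_i=e^{-(1+\mathrm i\omega)t}z_i$. Then

$$\dot w_i=-h_i(t)w_i+\mathrm ike^{-2\mathrm i\omega t}\sum_ja_{ij}\bar w_j,\qquad h_i=\gamma kd_i+|z_i|^2\ge0 .$$

Regard the $h_i$ as given functions and iterate the variation of constants formula. The term of order zero in $w_i(\tau)$ has modulus at most $e^{-\gamma k\tau d_i}|w_i(0)|$.

The term of order $m\ge1$ is a sum over chains $j_0,\dots,j_m=i$ with $a_{j_lj_{l-1}}=1$. Each chain contributes a term of modulus $k^m|w_{j_0}(0)|\,|\mathcal I|$, where

$$\mathcal I=\int_{0<t_1<\dots<t_m<\tau}\ \prod_{l=1}^m e^{\pm2\mathrm i\omega t_l}\prod_{l=0}^m\exp\Big(-\int_{t_l}^{t_{l+1}}h_{j_l}\Big)\,dt_1\cdots dt_m ,$$

with $t_0=0$ and $t_{m+1}=\tau$.

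As a function of a single $t_l$, the damping is a product of two monotone functions with values in $[0,1]$. Its total variation is at most $2$, however large the $h_i$ are. Integration by parts therefore bounds the integral over $t_l$ by $2/\omega$.

Let $q=q_m=\lfloor\sqrt m\rfloor$, so that $2q-1\le m$ and $m^q\le e^m$. The integrals over $t_1,t_3,\dots,t_{2q-1}$ factorize once the other times are fixed. Hence

$$|\mathcal I|\le\Big(\frac2\omega\Big)^q\frac{\tau^{m-q}}{(m-q)!}\le\varepsilon^{q}\,\frac{(3\tau)^m}{m!}.$$

Every solution thus satisfies $|z_i((n+1)\tau)|\le e^\tau\sum_jM_n(i,j)|z_j(n\tau)|$, where

$$M_n=e^{-\gamma k\tau D}+\sum_{m\ge1}\varepsilon^{q_m}\frac{(3k\tau A)^m}{m!} \tag{7}$$

and $A,D$ are those of step $n$. The matrix $M_n$ does not depend on the solution.

**Step 2: itineraries.** Choose $0<s\le k\tau_0$ so small that

$$\kappa:=7s(2r+1)^3G\le\tfrac12 .$$

Put $\theta=s/(k\tau)\le1$, $\eta=\varepsilon^\theta$ and $S=L^3$. Note that $G\ge1$, so $3s<1$.

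Let $\nu(y)$ count the walkers within distance $r$ of the site $y$. A chain of length $m$ with $j_0=j$ stays within distance $mr$ of $\xi_j$. So $(A^m)_{ij}$ vanishes unless $|\xi_i-\xi_j|\le mr$, and it is at most $\Delta^m$, where $\Delta=\max_{b'\in B_{mr}}\nu(\xi_j+b')$. Using $x^m/m!\le e^x$ and $(\sum x_l)^\theta\le\sum x_l^\theta$, we obtain

$$M_n(i,j)^\theta\le\mathbf 1_{\{i=j\}}e^{-\gamma sd_j}+\sum_{m,b,b'}\eta^{q_m}\,\mathbf 1_{\{\xi_i(n+1)=\xi_j(n)+b\}}\,e^{3s\nu(\xi_j(n)+b')}. \tag{8}$$

The sum runs over $m\ge1$, $b\in B_{mr}+v\mathcal E$ and $b'\in B_{mr}$. Its total weight satisfies

$$\zeta:=\sum_{m,b,b'}\eta^{q_m}\le6\sum_{m\ge1}(2mr+1)^6\eta^{\lfloor\sqrt m\rfloor}\longrightarrow0\quad\text{as }\eta\to0 .$$

An *itinerary* is a nonrandom starting site $y_0$, together with one of the following instructions for each step $0\le n<S$.

- A *ride* with heading $u$. It has weight $1/6$, new site $y_{n+1}=y_n+vu$, and potential $V_n(x)=-\gamma s\,\mathbf 1_{\{x\in y_n+W_u\}}$.
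- A *transfer* $(m,b,b')$. It has weight $\eta^{q_m}$, new site $y_{n+1}=y_n+b$, and potential $V_n(x)=3s\,\mathbf 1_{\{|x-y_n-b'|\le r\}}$.

The weight of an itinerary is the product of the weights of its instructions.

An itinerary with $J$ transfers has $J+1$ *legs*. Each leg $\alpha$ begins at an index $n_\alpha$, which is $0$ or the index just after a transfer. It consists of the $\ell_\alpha\ge0$ consecutive rides from there. Define $I_\alpha(j)=6^{\ell_\alpha}$ if $\xi_j(n_\alpha)=y_{n_\alpha}$ and walker $j$ takes all the headings of the leg. Otherwise put $I_\alpha(j)=0$.

By Step 1,

$$\Psi_S^\theta\le e^{\theta S\tau}\sum_{j_0,\dots,j_S}\ \prod_{n<S}M_n(j_{n+1},j_n)^\theta .$$

Insert (8), and sort the terms by the positions and headings of the walkers $j_n$. One walker is chosen for each leg, so

$$\Psi_S^\theta\le e^{\theta S\tau}\sum_{\text{itineraries}}(\text{weight})\prod_\alpha\Big(\sum_jI_\alpha(j)\Big)\prod_j\prod_n e^{V_n(\xi_j(n))}. \tag{9}$$

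The same walker may serve on many legs and also contribute to the potentials. We handle this dependence through the inequality

$$\sum_jI_\alpha(j)\le s^{-1}\prod_j\big(1+sI_\alpha(j)\big).$$

The summand in (9) is then bounded by a product over walkers. Under each of the product laws used for (2), its expectation is at most $(\text{weight})\,s^{-(J+1)}\prod_jZ_j$, where

$$Z_j=\mathbb E\prod_n(1+f_n)\prod_\alpha\big(1+sI_\alpha(j)\big),\qquad f_n=e^{V_n(\xi_j(n))}-1 .$$

**Step 3: one walker.** Expand $Z_j$ into monomials in the factors $f_n$ and $sI_\alpha$. We say that $f_n$ starts and ends at $n$, and that $sI_\alpha$ starts at $n_\alpha$ and ends at $n_\alpha+\ell_\alpha$. Each factor is determined by the path of the walker up to its end.

A monomial vanishes if it contains both $sI_\alpha$ and an $f_n$ belonging to a ride of leg $\alpha$. This is because the walker then sits at $y_n$, and $0\notin W_u$. In every other monomial, the factors can be ordered so that each starts no earlier than its predecessor ends.

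Now $|f_n|\le6s$, and $f_n$ vanishes outside a set of at most $(2r+1)^3$ sites. Given the path up to index $n'$, a factor starting at $n\ge n'$ therefore has expected modulus at most

- $6s(2r+1)^3P_{n-n'}$, if it is $f_n$;
- $sP_{n-n'}$, if it is $sI_\alpha$, because the factor $6^{\ell_\alpha}$ cancels the probability of the headings.

At most one factor of each kind starts at any index. By (3), the sum of these bounds over all possible next factors is at most $\kappa$.

Apply this repeatedly, beginning with the last factor. The monomials of degree $l$ have total expected modulus at most $\kappa^{l-1}$ times that of the monomials of degree one. Summing over $l\ge2$ gives a factor at most $2\kappa$.

By (2), each ride has $\mathbb Ef_n=-\mathbb E|f_n|=-p(1-e^{-\gamma s})$. The transfers and legs together contribute at most $(J+1)\kappa p$ in degree one. Since $\kappa(1+2\kappa)\le1$,

$$Z_j\le1-(S-J)\,p\,(1-e^{-\gamma s})(1-2\kappa)+(J+1)p .$$

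Put $\mu=\bar d(1-e^{-\gamma s})(1-2\kappa)$. As $\bar d\le Np\le2d_*$, we conclude that

$$\prod_jZ_j\le\exp\big[-\mu(S-J)+2d_*(J+1)\big]. \tag{10}$$

**Step 4: large regions.** Let $H=e^{2d_*}/s$. At each step the rides have total weight $1$ and the transfers have total weight $\zeta$. Summing (9) with the help of (10) gives

$$\mathbb E\Psi_S^\theta\le e^{\theta S\tau}\,HL^3\,(e^{-\mu}+H\zeta)^S .$$

We have $k\mu/s\ge\gamma K-kd_*(s+2\kappa)$ and $\mu\le d_*$. Hence (6) yields

$$\Lambda\le1-\gamma K+kd_*(s+2\kappa)+\frac ks\,e^{d_*}H\zeta+\frac{k\log(HL^3)}{sL^3}. \tag{11}$$

First fix $s$ so that the first error term is at most $\delta/3$. Since $\eta\le e^{-Cs/(2k)}$, a large $C$ makes the second at most $\delta/3$, for all $\tau\ge\tau_0$ at once. The third is at most $\delta/3$ once $L\ge L_0$. The choices of $s$, $C$ and $L_0$ depend only on $r,k,d_*,\tau_0,\delta$.

**Step 5: the remaining sizes.** For $L<L_0$ there are only finitely many choices of $L$, $N$, $v\bmod L$ and the class. By the ergodic theorem, we can fix a new $S$ such that in all these cases

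$$\frac kS\,\mathbb E\min_i\sum_{n<S}d_i(n\tau)\ge K-\frac\delta2,\qquad\frac{\log2}{S\tau_0}\le\frac\delta2 .$$

The sum over $m$ in (7) has norm at most $\varepsilon e^{3k\tau N}$. Enlarge $C$ so that $2^S\varepsilon e^{3k\tau N}\le e^{-k\tau NS}$ for all $\tau\ge\tau_0$. Expanding $M_{S-1}\cdots M_0$ around its diagonal part then gives

$$\Psi_S\le2e^{S\tau}\exp\Big(-\gamma k\tau\min_i\sum_{n<S}d_i(n\tau)\Big).$$

By (6), $\Lambda\le1-\gamma K+\delta$. ∎

**Remark 1.** Condition (1) can be dropped in large regions. Fix any $v\ge1$, and place the walkers independently and uniformly. Then (2) still holds, and (3) holds with $G$ depending on $v$. Steps 1–4 bound $\mathbb E\Psi_S^\theta$ as before, while (6) holds conditionally on the class. Markov's inequality gives

$$\mathbb P(\Lambda>1-\gamma K+2\delta)\le e^{-s\delta L^3/k}$$

for $L\ge L_0$ and $\omega\ge e^{C\tau}$, where $s$, $L_0$ and $C$ now also depend on $v$.

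**Remark 2.** Theorem 1 also holds for unequal frequencies $\omega_i\ge e^{C\tau}$. In Step 1, the phase $2\omega t$ is simply replaced by $(\omega_i+\omega_j)t$.

### Resurgence of oscillation

The threshold of Theorem 1 is exact, and no choice of speed or frequency can lower it.

**Theorem 2.** *Let $\gamma K<1$. Almost surely, for Lebesgue-almost every initial state,*

$$\liminf_{T\to\infty}\frac1T\int_0^T\frac1N\sum_i|z_i(t)|^2\,dt\ \ge\ \frac{1-\gamma K}2, \tag{12}$$

*and the solution does not converge to any steady state.*

*Proof.* Fix a realization of the motion in which each $d_i$ has time average $\bar d$ and each walker is isolated infinitely often. The Jacobian determinant of the flow of (5) is

$$\mathcal J_T=\exp\int_0^T\sum_i\big(2-2\gamma kd_i-4|z_i|^2\big)\,dt .$$

For a forward invariant polydisc $\mathcal B$, we have $\int_{\mathcal B}\mathcal J_T\le\operatorname{vol}\mathcal B$. By Markov's inequality and the Borel–Cantelli lemma, almost every point of $\mathcal B$ satisfies $\mathcal J_T\le T^2$ for all large integers $T$. Taking logarithms gives (12). The polydiscs exhaust the state space.

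Suppose now that $z(t)\to z^*$. Integrating (5) over the steps in which walker $i$ is isolated gives $(1+\mathrm i\omega-|z_i^*|^2)z_i^*=0$. Thus $z^*=0$, which contradicts (12). ∎

So the feedback value $\gamma=1/K$ separates death from resurgence at high frequency, and every smaller value restores oscillation at all frequencies.

For $N=100$, $L=300$ and $k=10$, the line $\gamma K=1$ is $r\approx30.1\,\gamma^{-1/3}$. This gives $30.1$ at $\gamma=1$ and $37.9$ at $\gamma=0.5$. The smallest vision ranges at which [11] reports death, $33$ and $43$ respectively, lie above these values.

### Slow motion

We next show that $e^{C\tau}$ in Theorem 1 cannot be replaced by any subexponential function of $\tau$. Put

$$p_*=\tfrac1{36}(N-1)(N-2)\,p^2(1-6p)^{N-3}.$$

At fixed mean degree, $p_*$ tends to $\bar d^{\,2}e^{-6\bar d}/36>0$ as $N\to\infty$.

**Theorem 3.** *Fix $N\ge3$, $L$, $r$, $v$, $k$ and $\gamma>0$, with $\gcd(2v,L)=1$. For every sufficiently large $\tau$, there is a frequency $\omega\ge e^{\gamma k\tau/16}$ at which*

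$$\lambda\ge1-\gamma K+\tfrac12\gamma kp_* .$$

*Hence, when $1<\gamma K<1+\frac12\gamma kp_*$, the supremum $\omega_c$ of the frequencies with $\lambda>0$ satisfies $\log\omega_c\asymp\tau$ as $\tau\to\infty$.*

*Proof.* In the linearization of (5), put $\phi=e^{-\mathrm i\pi/4}z$ and $\psi=\bar\phi$. Treating $\phi$ and $\psi$ as independent is a complexification, which leaves $\lambda$ unchanged. Exchanging them shows that $\lambda$ is even in $\omega$. After multiplying both by $e^{-\mathrm i\omega t}$, we have

$$\dot\phi=(1-\gamma kD)\phi+kA\psi,\qquad\dot\psi=(1-\gamma kD-2\mathrm i\omega)\psi+kA\phi .$$

The $S$-step propagator $\Phi_S(\omega)$ is entire in $\omega$. For $\operatorname{Im}\omega\le0$, its entries are bounded in modulus by those of $\Phi_S(0)$. So $\log\|\Phi_S(\omega)\|$ is continuous, subharmonic and bounded above on the closed lower half-plane. It is therefore at most its Poisson integral.

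For real $\omega$ we have $|\log\|\Phi_S\||\le(1+2kN)S\tau$. Taking expectations and using bounded convergence gives, for $y>0$,

$$\int_{\mathbb R}\lambda(\omega)\,\frac{y\,d\omega}{\pi(y^2+\omega^2)}\ \ge\ \liminf_{S\to\infty}\frac{\mathbb E\log\|\Phi_S(-\mathrm iy)\|}{S\tau}. \tag{13}$$

At $\omega=-\mathrm iy$ the system has real coefficients and nonnegative off-diagonal entries. Any single route through the network thus bounds the propagator from below.

Call $(i,l,j)$ a *convoy* if the three walkers share a heading $u$, walker $i$ sees $l$, walker $l$ sees $j$, and no other walker lies in the six cubes $\xi_i\pm W_u$, $\xi_l\pm W_u$, $\xi_j\pm W_u$. Then $d_j=0$, $d_l=1$ and $d_i\in\{1,2\}$. A given walker $i$ is the rear of at most one convoy. Since $g=1$, the stationary positions are independent and uniform, so it is the rear of one with probability at least $p_*$.

Let $\pi_n(i)=j$ if $i$ is the rear of a convoy $(i,l,j)$ in step $n$, and let $\pi_n(i)=i$ otherwise.

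Take $y\ge\max(k,1/\tau)$. The one-step entry from $\phi_i$ to $\phi_i$ is at least $e^{(1-\gamma kd_i)\tau}$. For a convoy, consider the route $\phi_j\to\psi_l\to\phi_i$ with both passages in the last $1/y$ time units of the step. It shows that the entry from $\phi_j$ to $\phi_i$ is at least

$$e^\tau\frac{k^2}{2e^4y^2}\ \ge\ e^{(1-\gamma kd_i)\tau}\,e^{\Gamma},\qquad\Gamma=\gamma k\tau-\log\frac{2e^4y^2}{k^2}.$$

Choose $j_S$ uniformly and independently of the motion, and define $j_n=\pi_n(j_{n+1})$ backwards. Given the positions in step $n$, the stochastic matrix $\mathbb P(\pi_n(i)=j\mid\xi(n))$ is symmetric, because reversing the three headings reverses a convoy. It therefore preserves the uniform law. By backward induction, $j_{n+1}$ is uniform and independent of all positions and headings up to step $n$.

Consequently, in step $n$ the walker $j_{n+1}$ has mean degree $\bar d$ and is the rear of a convoy with probability at least $p_*$. Multiply the one-step entries along $j_0,\dots,j_S$. If $\Gamma\ge0$, the right side of (13) is at least $1-\gamma K+p_*\Gamma/\tau$.

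Now set $y=e^{\gamma k\tau/8}$ and let $\tau\to\infty$. Then $\Gamma/\tau\to\frac34\gamma k$. The Poisson weight of $|\omega|\le\sqrt y$ tends to zero, and $|\lambda|\le1+2kN$. The first claim follows from (13). The upper bound on $\omega_c$ is Theorem 1. ∎

### Rapid motion

At a fixed frequency, such as the value $\omega=10$ of [11], the following statement applies.

**Theorem 4.** *Fix all parameters except $\tau$, and suppose that*

$$\gamma K>1,\qquad K^2<\omega^2+(\gamma K-1)^2. \tag{14}$$

*For all sufficiently small $\tau$, almost surely every solution of (5) tends to the origin exponentially.*

The averaged adjacency matrix is $\bar d\,U$, where $U=(\mathbf 1\mathbf 1^{T}-I)/(N-1)$ has eigenvalues $\chi=1$ and $\chi=-1/(N-1)$. The linearized averaged network has eigenvalues $1-\gamma K\pm\sqrt{K^2\chi^2-\omega^2}$. Thus (14) is its whole region of linear stability. For $K\le\omega$ it reduces to $\gamma K>1$, which is exact by Theorem 2.

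*Proof.* Put $a=\gamma K-1$ and $c=\mathrm iK/(-a+\mathrm i\omega)$, so that $|c|<1$ by (14). Define

$$\mathcal V(z)=\|z\|_2^2+\operatorname{Re}(c\,z^TUz).$$

This lies between $(1-|c|)\|z\|_2^2$ and $(1+|c|)\|z\|_2^2$.

Along the averaged network $\dot z_i=(-a+\mathrm i\omega-|z_i|^2)z_i+\mathrm iK(U\bar z)_i$, the choice of $c$ cancels the terms in $z^TUz$. What remains is

$$\dot{\mathcal V}=-2a\big(\|z\|_2^2-|c|^2\|Uz\|_2^2\big)-2\sum_i|z_i|^4-2\operatorname{Re}\Big(c\sum_{i,j}U_{ij}|z_i|^2z_iz_j\Big).$$

Since $U$ is doubly stochastic, Young's inequality gives $\sum U_{ij}|z_i|^3|z_j|\le\sum|z_i|^4$. Hence $\dot{\mathcal V}\le-b\mathcal V$, with $b=2a(1-|c|)$.

Along the mobile network, $\dot{\mathcal V}$ has one more term, linear in $A(t)-\bar dU$ and quadratic in $z$. In a fixed absorbing polydisc, $\|\dot z\|/\|z\|$ is bounded. Over a window of $S$ steps, we replace $z/\|z\|_2$ in the extra term by its value at the start of the window. The increment of $\log\mathcal V$ is then at most

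$$S\tau\Big(-b+C_1S\tau+C_1\Big\|\frac1S\sum_{n\in\text{window}}A(n\tau)-\bar dU\Big\|\Big),$$

with $C_1$ independent of $S$ and $\tau$.

Choose $S$ so that the last term has expectation at most $b/4$ from every starting configuration. Then choose $\tau$ with $C_1S\tau\le b/4$. The strong law for bounded martingale differences gives $\limsup t^{-1}\log\mathcal V\le-b/2$, simultaneously for all nonzero solutions. ∎

### Lorenz oscillators

Finally, let $X_i=(x_i,y_i,z_i)\in\mathbb R^3$ and

$$F=\big(10(y-x),\ x(28-z)-y,\ xy-\tfrac83z\big).$$

Here feedback does more than move a threshold.

**Theorem 5.** *Let $\gamma<1$. For every $k$ and $\tau$, almost surely the origin is the only point to which a solution of (4) can converge, and the origin is unstable. Hence amplitude death is impossible.*

*Proof.* Suppose that $X(t)\to X^*$. The steps in which $i$ is isolated give $F(X_i^*)=0$, and so $x_i^*=y_i^*$. Averaging the first equation of (4) over time then gives $Ux^*=\gamma x^*$. No $\gamma\in[0,1)$ is an eigenvalue of $U$. Thus $x^*=0$, and $X^*=0$.

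Choose $\beta\in(1,2]$ with $\gamma\beta\le1$, and let $m=\min_i\min(x_i,y_i/\beta)$. Assume that $m>0$ and that all $|z_i|\le1$. If $x_i=m$, then

$$\dot x_i\ge\big[10(\beta-1)+kd_i(\beta-\gamma)\big]m .$$

If $y_i=\beta m$, then

$$\dot y_i\ge\big[27-\beta+kd_i(1-\gamma\beta)\big]m .$$

So $m$ grows at exponential rate at least $10(\beta-1)$. Solutions starting arbitrarily near the origin, with all $x_i,y_i>0$, therefore leave the unit cube. ∎

The Lorenz death regions reported in [11] for $\gamma=0.5$ therefore cannot consist of stable steady states at parameters satisfying (1). The theorem does not exclude small persistent fluctuations, which a numerical amplitude test could register as death.

## Conclusion

For mobile Landau-Stuart oscillators we have identified the threshold

$$\gamma\,k\,(N-1)\,r^3/L^3=1 .$$

Below it, almost every solution keeps oscillating, at every speed and frequency. At any fixed distance above it, and for bounded mean degree, all solutions die at every positive speed once the frequency is high enough, uniformly in the size of the network. The frequency that suffices grows exponentially with the time between moves, and near the threshold this growth is necessary. Rapid motion gives global death at fixed frequency throughout the stability region of the averaged network. For Lorenz oscillators, every $\gamma<1$ abolishes amplitude death.

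We have not evaluated or optimized the constant $C$ in Theorem 1, and the bound on $\tau$ in Theorem 4 may depend on the size of the network. The exact critical speed at a fixed moderate frequency remains open.
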